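\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

\title[A short proof of the limit theorem for digraph convolutions]{A short proof of the limit theorem for mixtures of free, monotone, and Boolean independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

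\begin{abstract}
Jekel, Oussi, and Wysocza\'nski proved that the digraph convolutions $\boxplus_{G_n}(\mu_n)$ converge whenever the homomorphism densities of out-trees in $G_n = (V_n,E_n)$ converge and the Boolean powers $\mu_n^{\uplus |V_n|}$ converge. We give a short proof that treats all probability measures at once. High on the imaginary axis, the $K$-transform of the convolution is a geometrically convergent series over plane trees, in which each term is a homomorphism density times a product of Taylor coefficients of $K_{\mu_n^{\uplus |V_n|}}$. The theorem follows by dominated convergence. The same series shows that the convolution is well defined, and it gives a formula for the limit without any moment assumption.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Free \cite{Voiculescu1986}, Boolean \cite{SW1997}, and monotone \cite{Muraki2001} independence each give rise to an additive convolution of probability measures on $\R$. Bercovici and Pata \cite{BP1999} showed that the limit theorems for free and Boolean convolution powers correspond exactly to the classical ones. The three independences can also be mixed. Wysocza\'nski \cite{JW2010} combined Boolean with monotone independence, and Kula and Wysocza\'nski \cite{KW2013} combined Boolean with free independence. Jekel and Liu \cite{JL2020} then attached a mixture of all three, with a convolution $\boxplus_G$, to every finite directed graph $G$. Davis, Jekel, and Wang \cite{DJW2021} extended these convolutions to measures with unbounded support.

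Jekel, Oussi, and Wysocza\'nski \cite[Theorem 1.1]{JOW2024} proved a limit theorem for $\boxplus_{G_n}$ along any sequence of digraphs whose tree homomorphism densities converge. They first treat compactly supported measures, using a Hilbert space model and a moment formula indexed by labeled non-crossing partitions. They then reach general measures by truncation. This second step rests on an equicontinuity theorem for the convolution operations that is uniform over all digraphs \cite[Theorem 6.2]{DJW2021}.

Our aim is to replace both steps by one computation. We solve the equations defining $\boxplus_G$ by an explicit series, in which the digraph appears only through its tree densities. We use no operators, moments, partitions, truncation, or equicontinuity theorem. The only background needed is elementary complex analysis and the classical properties of Cauchy transforms recalled in \S \ref{subsec: transforms}.

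\subsection{Results}

Let $\cP(\R)$ be the set of Borel probability measures on $\R$ with the topology of weak convergence, and let $\h$ be the open upper half-plane. The \emph{Cauchy transform} and the \emph{$K$-transform} of $\mu \in \cP(\R)$ are
\[
g_\mu(z) = \int_\R \frac{d\mu(s)}{z-s}, \qquad K_\mu(z) = z - \frac{1}{g_\mu(z)}, \qquad z \in \h.
\]
For $t > 0$, the Boolean power $\mu^{\uplus t}$ is the measure whose $K$-transform is $tK_\mu$.

A \emph{digraph} $G = (V,E)$ consists of a set $V$, here always finite and nonempty, and an irreflexive relation $E$ on $V$, written $v \rightsquigarrow w$. We take the definition of $\boxplus_G$ for arbitrary probability measures from \cite[\S 4.2]{JOW2024}. Given $(\lambda_v)_{v \in V}$ in $\cP(\R)$, let $(\nu_v)_{v \in V}$ be the unique family in $\cP(\R)$ such that
\begin{equation} \label{eq: system}
K_{\nu_v}(z) = K_{\lambda_v}\Bigl( z - \sum_{w:\, v \rightsquigarrow w} K_{\nu_w}(z) \Bigr), \qquad v \in V,\ z \in \h.
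\end{equation}
Then $\boxplus_G((\lambda_v)_{v \in V})$ is the measure with $K$-transform $\sum_{v \in V} K_{\nu_v}$. We abbreviate it to $\boxplus_G(\lambda)$ when every $\lambda_v$ equals $\lambda$. The existence and uniqueness of $(\nu_v)$ are due to \cite{DJW2021}, but we will not assume them, since they come out of our argument. For compactly supported measures, $\boxplus_G$ is the law of a sum of $G$-independent operators \cite[Proposition 6.9]{JL2020}; we do not use this either.

An \emph{out-tree} $T$ is a finite rooted tree with its edges directed away from the root. Let $e(T)$ be its number of edges, and let $d(x)$ be the number of children of a vertex $x$. Let $\Hom(T,G)$ be the set of maps from the vertices of $T$ to $V$ that carry directed edges to directed edges. The \emph{density} of $T$ in $G$ is
\[
t(T,G) = \frac{|\Hom(T,G)|}{|V|^{e(T)+1}} \in [0,1].
\]
A \emph{plane tree} is an out-tree together with a linear order on the children of each vertex. We write $\cT$ for the set of plane trees up to isomorphism. The orders play no role in $t(T,G)$.

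\begin{theorem} \label{thm: limit}
Let $G_n = (V_n,E_n)$ be digraphs such that $\beta_T = \lim_{n \to \infty} t(T,G_n)$ exists for each out-tree $T$. Let $\mu_n, \mu \in \cP(\R)$ satisfy $\mu_n^{\uplus |V_n|} \to \mu$. Then $\boxplus_{G_n}(\mu_n)$ converges to a probability measure $\widehat{\mu}$, and for all sufficiently large $y$,
\begin{equation} \label{eq: limit formula}
K_{\widehat{\mu}}(iy) = \sum_{T \in \cT} \beta_T \prod_{x \in T} \frac{(-1)^{d(x)} K_\mu^{(d(x))}(iy)}{d(x)!},
\end{equation}
where the series converges absolutely. In particular, $\widehat{\mu}$ is determined by $\mu$ and the numbers $\beta_T$.
\end{theorem}

This is \cite[Theorem 1.1]{JOW2024} together with the formula \eqref{eq: limit formula}. The hypothesis $|V_n| \to \infty$ made there is not needed.

\subsection{Remarks on earlier work}

The ingredients of the proof have precedents. Expanding the solution of a fixed-point equation over rooted trees is the classical method behind Lagrange inversion (see \cite{JKT2021} and its references), and the products of derivatives in \eqref{eq: limit formula} are the elementary differentials of Butcher series \cite{Butcher1963}. The iteration in \S \ref{subsec: expansion} is the approximation of a convolution by trees of bounded depth, as in \cite{Lenczewski2007,JL2020,DJW2021}. Working near $i\infty$ with Cauchy estimates is standard in free probability \cite{BV1993,BP1999}.

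The closest argument we know comes from random matrix theory. When $K_\mu(z) = 1/z$, the normalized system \eqref{eq: normalized} below is the quadratic vector equation. Erd\H{o}s and M\"uhlbacher \cite{EM2019} and Zhu \cite[\S 3]{Zhu2020} expanded its solution in powers of $1/z$ with coefficients indexed by plane trees, and Zhu showed that convergence of tree densities suffices for convergence of the spectral distributions of Wigner-type matrices. Those expansions are moment series, as is the sum over nesting forests in \cite[\S 4.1]{JOW2024}. The point of this note is to expand around $iy$ rather than around $\infty$. The resulting series converges for every probability measure, uniformly in the digraph.

\subsection{Organization}

Section \ref{sec: prelim} collects standard facts about $K$-transforms and plane trees. Section \ref{sec: limit} establishes the series and deduces Theorem \ref{thm: limit}. Section \ref{sec: examples}, which is not needed for the proof, contains two examples and an extension to summands with different distributions.

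\section{Preliminaries} \label{sec: prelim}

\subsection{$K$-transforms} \label{subsec: transforms}

By the identity theorem and Stieltjes inversion, a finite measure is determined by the values of its Cauchy transform at $iy$ for large $y$. We also use the following classical consequence of Nevanlinna's theorem; see \cite[\S 5]{BV1993}.

\begin{fact} \label{fact: Nevanlinna}
A holomorphic function $K \colon \h \to \C$ is the $K$-transform of a probability measure if and only if $\im K \leq 0$ and $K(iy) = o(y)$ as $y \to \infty$. In that case, $K(z)/z \to 0$ as $z \to \infty$ in any cone $\{\im z \geq a|z|\}$ with $a > 0$.
\end{fact}

In particular, sums and positive multiples of $K$-transforms are $K$-transforms. The next lemma is the usual continuity theorem, in the form we need.

\begin{lemma} \label{lem: continuity}
Let $\sigma_n \in \cP(\R)$.
\begin{enumerate}[\rm (a)]
\item If $\sigma_n \to \sigma \in \cP(\R)$, then $K_{\sigma_n} \to K_\sigma$ locally uniformly on $\h$.
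\item Suppose that $L(y) = \lim_n K_{\sigma_n}(iy)$ exists for all large $y$, and that $L(y) = o(y)$. Then $\sigma_n$ converges to some $\sigma \in \cP(\R)$, and $K_\sigma(iy) = L(y)$ for all large $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The functions $g_{\sigma_n}$ are bounded by $1/\im z$ and converge pointwise, hence locally uniformly, to $g_\sigma$. The function $g_\sigma$ has no zeros in $\h$.

(b) Let $\sigma$ be any vague limit point of $(\sigma_n)$. Then $g_\sigma(iy) = 1/(iy - L(y))$ for large $y$. This determines $\sigma$, and it gives $\sigma(\R) = \lim_{y \to \infty} iy\, g_\sigma(iy) = 1$. Helly's selection theorem now shows that $\sigma_n \to \sigma$ weakly.
\end{proof}

\subsection{Plane trees} \label{subsec: trees}

A plane tree with $m$ edges is determined by the $2m$ up and down steps of its depth-first traversal, so there are at most $4^m$ such trees. Every plane tree can be written uniquely as $[T_1,\dots,T_k]$, where $k \geq 0$ and $T_1,\dots,T_k$ are the plane trees rooted at the children of the root, listed in order. The case $k = 0$ is the tree with one vertex.

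Fix a digraph $G = (V,E)$ with $N = |V|$. We give $\C^V$ the supremum norm and pointwise multiplication, and we define
\[
(Af)(v) = \frac{1}{N} \sum_{w:\, v \rightsquigarrow w} f(w), \qquad
h_T(v) = \frac{|\{\phi \in \Hom(T,G) : \phi(\mathrm{root}) = v\}|}{N^{e(T)}}.
\]
Then $\|Af\| \leq \|f\|$ and $0 \leq h_T \leq 1$. Once the root is sent to $v$, the subtrees $T_i$ can be mapped independently, each with its root sent to an out-neighbor of $v$. Thus
\begin{equation} \label{eq: h recursion}
h_{[T_1,\dots,T_k]} = \prod_{i=1}^k Ah_{T_i}, \qquad \frac{1}{N} \sum_{v \in V} h_T(v) = t(T,G).
\end{equation}

\section{Convolution and the limit theorem} \label{sec: limit}

\subsection{The tree expansion} \label{subsec: expansion}

\begin{notation}
For $\sigma \in \cP(\R)$, $y > 0$, and $T \in \cT$, set
\[
M(\sigma,y) = \max_{|\zeta| \leq y/2} |K_\sigma(iy - \zeta)|, \qquad
a_k(\sigma,y) = \frac{(-1)^k K_\sigma^{(k)}(iy)}{k!}, \qquad
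c_T(\sigma,y) = \prod_{x \in T} a_{d(x)}(\sigma,y).
\]
We omit the arguments $(\sigma,y)$ when they are clear.
\end{notation}

Thus $K_\sigma(iy - \zeta) = \sum_{k \geq 0} a_k \zeta^k$ for $|\zeta| < y$, and $c_{[T_1,\dots,T_k]} = a_k c_{T_1} \cdots c_{T_k}$. Fact \ref{fact: Nevanlinna} gives $M(\sigma,y) = o(y)$ as $y \to \infty$. By Cauchy's inequality, $|a_k| \leq M (2/y)^k$. Since $T$ has $e(T)+1$ vertices and $\sum_x d(x) = e(T)$, it follows that $|c_T| \leq M (2M/y)^{e(T)}$. Hence, \emph{if $M \leq y/16$}, then
\begin{equation} \label{eq: bound}
|c_T| \leq M\, 8^{-e(T)} \qquad \text{and} \qquad \sum_{T \in \cT} |c_T| \leq M \sum_{m \geq 0} 4^m 8^{-m} = 2M.
\end{equation}

\begin{proposition}[Tree expansion] \label{prop: expansion}
Let $G = (V,E)$ be a digraph, let $\lambda \in \cP(\R)$, and put $\sigma = \lambda^{\uplus |V|}$. The system \eqref{eq: system} with all $\lambda_v = \lambda$ has a unique solution. For every $y > 0$ such that $M(\sigma,y) \leq y/16$, we have
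\begin{equation} \label{eq: expansion}
K_{\boxplus_G(\lambda)}(iy) = \sum_{T \in \cT} t(T,G)\, c_T(\sigma,y).
\end{equation}
\end{proposition}

\begin{proof}
Let $N = |V|$. In terms of the function $u \colon \h \to \C^V$ with coordinates $u_v = N K_{\nu_v}$, the system becomes
\begin{equation} \label{eq: normalized}
u(z) = K_\sigma\bigl(z - Au(z)\bigr),
\end{equation}
with $K_\sigma$ applied coordinatewise. We seek a solution whose coordinates are $K$-transforms, and $K_{\boxplus_G(\lambda)}$ will be the average of these coordinates. Define
\[
u^{(0)} = 0, \qquad u^{(j+1)}(z) = K_\sigma\bigl(z - Au^{(j)}(z)\bigr).
\]
Since the entries of $A$ are nonnegative, induction shows that each $u^{(j)}_v$ is defined and holomorphic on $\h$, with $\im u_v^{(j)} \leq 0$.

\emph{The iterates.} Let $\cT_0 = \varnothing$ and $\cT_{j+1} = \{[T_1,\dots,T_k] : k \geq 0,\ T_i \in \cT_j\}$. So $\cT_j$ consists of the trees of height less than $j$, and these sets increase to $\cT$. We claim that whenever $M(\sigma,y) \leq y/16$,
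\begin{equation} \label{eq: iterates}
u^{(j)}(iy) = \sum_{T \in \cT_j} c_T h_T.
\end{equation}
This is clear for $j = 0$. If it holds for $j$, then $\|Au^{(j)}(iy)\| \leq 2M < y$ by \eqref{eq: bound}. We may therefore use the Taylor series of $K_\sigma$ at $iy$, and \eqref{eq: h recursion} gives
\[
u^{(j+1)}(iy) = \sum_{k \geq 0} a_k \Bigl( \sum_{T \in \cT_j} c_T\, Ah_T \Bigr)^k
= \sum_{k \geq 0}\ \sum_{T_1,\dots,T_k \in \cT_j} a_k \prod_{i=1}^k c_{T_i}\, Ah_{T_i}
= \sum_{T \in \cT_{j+1}} c_T h_T.
\]
All these sums converge absolutely by \eqref{eq: bound}. This proves the claim.

\emph{Existence and the formula.} For large $y$, \eqref{eq: iterates} and \eqref{eq: bound} show that $u^{(j)}_v(iy)$ is bounded by $2M(\sigma,y) = o(y)$ and converges as $j \to \infty$. Hence each $u_v^{(j)}$ is a $K$-transform by Fact \ref{fact: Nevanlinna}. By Lemma \ref{lem: continuity}(b) and then (a), $u_v^{(j)}$ converges on all of $\h$ to a $K$-transform $u_v$. Letting $j \to \infty$ in the recursion yields \eqref{eq: normalized}. Letting $j \to \infty$ in \eqref{eq: iterates} yields $u(iy) = \sum_{T \in \cT} c_T h_T$ for every $y$ with $M(\sigma,y) \leq y/16$. Averaging over $v$ gives \eqref{eq: expansion}.

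\emph{Uniqueness.} Let $\tilde{u}$ be another solution whose coordinates are $K$-transforms. For large $y$, both $u(iy)$ and $\tilde{u}(iy)$ have norm at most $y/4$. Moreover, Cauchy's inequality gives $|K_\sigma'| \leq 4M/y \leq 1/4$ on the disk $\{|z - iy| \leq y/4\}$. So \eqref{eq: normalized} implies $\|u(iy) - \tilde{u}(iy)\| \leq \frac14 \|u(iy) - \tilde{u}(iy)\|$ for large $y$, and $u = \tilde{u}$ by the identity theorem.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm: limit}]
Put $\sigma_n = \mu_n^{\uplus |V_n|}$. Fix any $y$ with $M(\mu,y) < y/16$; all large $y$ have this property. By Lemma \ref{lem: continuity}(a), we have $M(\sigma_n,y) \to M(\mu,y)$, and $c_T(\sigma_n,y) \to c_T(\mu,y)$ for each $T$. Thus, for all large $n$, Proposition \ref{prop: expansion} gives
\[
K_{\boxplus_{G_n}(\mu_n)}(iy) = \sum_{T \in \cT} t(T,G_n)\, c_T(\sigma_n,y).
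\]
By \eqref{eq: bound}, the term indexed by $T$ is at most $(y/16)\, 8^{-e(T)}$ in absolute value, and this bound is summable over $\cT$. Dominated convergence gives
\[
\lim_{n \to \infty} K_{\boxplus_{G_n}(\mu_n)}(iy) = \sum_{T \in \cT} \beta_T\, c_T(\mu,y) =: L(y).
\]
Since $0 \leq \beta_T \leq 1$, \eqref{eq: bound} also gives $|L(y)| \leq 2M(\mu,y) = o(y)$. By Lemma \ref{lem: continuity}(b), $\boxplus_{G_n}(\mu_n)$ converges to a probability measure $\widehat{\mu}$ with $K_{\widehat{\mu}}(iy) = L(y)$ for all large $y$. This is \eqref{eq: limit formula}, and these values determine $\widehat{\mu}$.
\end{proof}

\section{Examples and applications} \label{sec: examples}

\subsection{Sparse and regular digraphs}

The following two cases, treated in \cite[\S 5]{JOW2024}, can be read off from \eqref{eq: limit formula}.

\begin{example}[Sparse digraphs]
If $T$ has an edge, then $t(T,G_n) \leq |E_n|/|V_n|^2$. When this ratio tends to zero, only the one-vertex tree contributes to \eqref{eq: limit formula}, so $\widehat{\mu} = \mu$.
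\end{example}

\begin{example}[Regular digraphs]
Suppose that all vertices of $G_n$ have out-degree $D_n$, and that $D_n/|V_n| \to p$. Then $\beta_T = p^{e(T)}$. Splitting each tree at its root turns \eqref{eq: limit formula} into $K_{\widehat{\mu}}(iy) = \sum_k a_k(\mu,y) (pK_{\widehat{\mu}}(iy))^k$. By the identity theorem,
\[
K_{\widehat{\mu}}(z) = K_\mu\bigl(z - pK_{\widehat{\mu}}(z)\bigr), \qquad z \in \h.
\]
For $p = 1$, this says that the Voiculescu transform of $\widehat{\mu}$ is $K_\mu$. So $\mu \mapsto \widehat{\mu}$ is then the Boolean-to-free bijection of \cite{BP1999}.
\end{example}

\subsection{Summands with different distributions}

An extension to different input measures is suggested, but not carried out, in \cite[\S 5.2]{JOW2024}, where the proposed route is to generalize the equicontinuity theorem. The tree expansion gives such a result directly. Let $d_L$ denote the L\'evy metric.

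\begin{proposition}
Let $G_n$, $\mu$, and $\widehat{\mu}$ be as in Theorem \ref{thm: limit}. If the measures $\mu_{n,v} \in \cP(\R)$ satisfy
\[
\lim_{n \to \infty}\ \max_{v \in V_n} d_L\bigl(\mu_{n,v}^{\uplus |V_n|}, \mu\bigr) = 0,
\]
then $\boxplus_{G_n}((\mu_{n,v})_{v \in V_n}) \to \widehat{\mu}$.
\end{proposition}

\begin{proof}
First consider one digraph $G = (V,E)$ with $N$ vertices and measures $(\lambda_v)_{v \in V}$. Put $\sigma_v = \lambda_v^{\uplus N}$ and $M = \max_v M(\sigma_v,y)$, which is $o(y)$. Define
\[
f_T(v) = \frac{1}{N^{e(T)}} \sum_{\substack{\phi \in \Hom(T,G) \\ \phi(\mathrm{root}) = v}}\ \prod_{x \in T} a_{d(x)}(\sigma_{\phi(x)},y).
\]
The arguments for \eqref{eq: h recursion} and \eqref{eq: bound} give, when $M \leq y/16$,
\[
f_{[T_1,\dots,T_k]}(v) = a_k(\sigma_v,y) \prod_{i=1}^k (Af_{T_i})(v), \qquad \|f_T\| \leq M\, 8^{-e(T)}.
\]
These are the only properties of $c_T h_T$ used to solve \eqref{eq: normalized}. Hence the proof of Proposition \ref{prop: expansion} applies with $f_T$ in place of $c_T h_T$ and with $K_{\sigma_v}$ in the $v$th coordinate. It shows that \eqref{eq: system} has a unique solution and that, when $M \leq y/16$,
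\[
K_{\boxplus_G((\lambda_v))}(iy) = \sum_{T \in \cT} \frac{1}{N} \sum_{v \in V} f_T(v).
\]

Now take $G = G_n$ and $\lambda_v = \mu_{n,v}$, and fix $y$ with $M(\mu,y) < y/16$. For any choice of vertices $v_n \in V_n$, we have $\mu_{n,v_n}^{\uplus |V_n|} \to \mu$. By Lemma \ref{lem: continuity}(a), it follows that $M \to M(\mu,y)$, and that $a_k(\sigma_v,y) \to a_k(\mu,y)$ uniformly in $v$ for each $k$. The term indexed by $T$ is therefore $t(T,G_n)\, c_T(\mu,y) + o(1)$, and for large $n$ it is bounded by $(y/16)\, 8^{-e(T)}$. Dominated convergence and Lemma \ref{lem: continuity}(b) give the limit $\widehat{\mu}$, as in the proof of Theorem \ref{thm: limit}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP1999}
H.~Bercovici and V.~Pata, \emph{Stable laws and domains of attraction in free probability theory}, with an appendix by P.~Biane, Ann. of Math. (2) \textbf{149} (1999), 1023--1060.

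\bibitem{BV1993}
H.~Bercovici and D.~Voiculescu, \emph{Free convolution of measures with unbounded support}, Indiana Univ. Math. J. \textbf{42} (1993), 733--773.

\bibitem{Butcher1963}
J.~C. Butcher, \emph{Coefficients for the study of Runge--Kutta integration processes}, J. Austral. Math. Soc. \textbf{3} (1963), 185--201.

\bibitem{DJW2021}
E.~Davis, D.~Jekel, and Z.~Wang, \emph{Tree convolution for probability distributions with unbounded support}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{18} (2021); arXiv:2102.01214.

\bibitem{EM2019}
L.~Erd\H{o}s and P.~M\"uhlbacher, \emph{Bounds on the norm of Wigner-type random matrices}, Random Matrices Theory Appl. \textbf{8} (2019), 1950009.

\bibitem{JKT2021}
S.~Jansen, T.~Kuna, and D.~Tsagkarogiannis, \emph{Lagrange inversion and combinatorial species with uncountable color palette}, Ann. Henri Poincar\'e \textbf{22} (2021); arXiv:2008.10862.

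\bibitem{JL2020}
D.~Jekel and W.~Liu, \emph{An operad of non-commutative independences defined by trees}, Dissertationes Math. \textbf{553} (2020); arXiv:1901.09158.

\bibitem{JOW2024}
D.~Jekel, L.~Oussi, and J.~Wysocza\'nski, \emph{General limit theorems for mixtures of free, monotone, and Boolean independence}, arXiv:2407.02276.

\bibitem{KW2013}
A.~Kula and J.~Wysocza\'nski, \emph{An example of a Boolean-free type central limit theorem}, Probab. Math. Statist. \textbf{33} (2013), 341--352.

\bibitem{Lenczewski2007}
R.~Lenczewski, \emph{Decompositions of the free additive convolution}, J. Funct. Anal. \textbf{246} (2007), 330--365.

\bibitem{Muraki2001}
N.~Muraki, \emph{Monotonic independence, monotonic central limit theorem and monotonic law of small numbers}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{4} (2001), 39--58.

\bibitem{SW1997}
R.~Speicher and R.~Woroudi, \emph{Boolean convolution}, Free probability theory (Waterloo, ON, 1995), Fields Inst. Commun., vol.~12, Amer. Math. Soc., 1997, pp.~267--279.

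\bibitem{Voiculescu1986}
D.~Voiculescu, \emph{Addition of certain noncommuting random variables}, J. Funct. Anal. \textbf{66} (1986), 323--346.

\bibitem{JW2010}
J.~Wysocza\'nski, \emph{bm-independence and bm-central limit theorems associated with symmetric cones}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{13} (2010), 461--488.

\bibitem{Zhu2020}
Y.~Zhu, \emph{A graphon approach to limiting spectral distributions of Wigner-type matrices}, Random Structures Algorithms \textbf{56} (2020); arXiv:1806.11246.

\end{thebibliography}

\end{document}
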